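\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Qin}{\mathsf{Q}_{\mathrm{in}}}
\newcommand{\Qout}{\mathsf{Q}_{\mathrm{out}}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{A short proof of the large deviation principle for quadratic functionals of stable Gauss-Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zamparo and Semeraro proved a large deviation principle for quadratic
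functionals, with boundary terms, of multivariate stable Gauss-Markov
chains. We give a short self-contained proof of their theorem, with
the same hypotheses and the same explicit rate function. The domain of
the asymptotic cumulant generating function is read off two operators
on the half-line, and the lower bound comes from a fixed exponential
tilt followed by a translation. We also recover the Gallavotti-Cohen
symmetry and answer their question on the entropy production of
stationary chains.
\end{abstract}

\section{Introduction}

Consider random vectors $X_1,X_2,\ldots$ in $\Rl^d$ such that
$(X_1,\ldots,X_N)$ has a positive density $p_N$ for every $N$. Their
lack of symmetry under time reversal is quantified by the
\textit{entropy production rate}
\begin{equation*}
e_N:=\frac1N\ln\frac{p_N(X_1,\ldots,X_N)}{p_N(X_N,\ldots,X_1)},
\end{equation*}
whose rare fluctuations are the subject of the fluctuation theorems of
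statistical physics \cite{GC,LS}. Real random variables $Y_N$ obey a
\textit{large deviation principle} with \textit{rate function} $I$
when $I$ has compact level sets and
\begin{equation*}
\limsup_{N\uparrow\infty}\frac1N\ln\prob[Y_N\in\mathcal F]\le-\inf_{\mathcal F}I,
\qquad
\liminf_{N\uparrow\infty}\frac1N\ln\prob[Y_N\in\mathcal G]\ge-\inf_{\mathcal G}I
\end{equation*}
for all closed $\mathcal F\subseteq\Rl$ and all open
$\mathcal G\subseteq\Rl$. The \textit{Gallavotti-Cohen symmetry} is
the identity $I(-w)=I(w)+w$.

This paper deals with the centered stable Gauss-Markov chain
\begin{equation*}
X_{n+1}=SX_n+G_n .
\end{equation*}
Here $S\in\Rl^{d\times d}$ has spectral radius $\rho(S)<1$, the
vectors $X_1,G_1,G_2,\ldots$ are independent, each $G_n$ is standard
Gaussian, and $X_1$ is centered Gaussian with an arbitrary
positive-definite covariance $\Sigma_o$. For this chain $Ne_N$ belongs
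to the family of functionals
\begin{equation*}
W_N:=\frac12\langle X_1,LX_1\rangle+\frac12\sum_{n=2}^{N-1}\langle X_n,UX_n\rangle
+\frac12\langle X_N,RX_N\rangle+\sum_{n=2}^N\langle X_n,VX_{n-1}\rangle,
\end{equation*}
where $L,U,R\in\Rl^{d\times d}$ are symmetric and
$V\in\Rl^{d\times d}$ is arbitrary.

The G\"artner-Ellis theorem \cite{DZ} does not suffice for such
functionals, because the limiting cumulant generating function need
not be steep. For stationary Gaussian processes this obstacle was
overcome by Bryc and Dembo \cite{BD} and by Bercu, Gamboa, and Rouault
\cite{BGR}, and it is well understood that a single outlying
eigenvalue can create an affine piece in the rate function
\cite{BGR,MNP}. The customary remedy is a tilt that varies with $N$.
In continuous time, other methods include the contraction principle
for the scalar Ornstein-Uhlenbeck process \cite{BR}, Riccati equations
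for harmonic networks \cite{JPS}, and exhaustion by bounded domains
for the entropy production of diffusions \cite{Ge}.

The large deviation principle for $W_N/N$ in full generality is due to
Zamparo and Semeraro \cite{ZS}, and theirs is the only proof we know.
Its algebraic part computes the limit of the corner blocks of an
inverse block Toeplitz matrix, deduces the convergence of extreme
generalized eigenvalues, and invokes the block Szeg\H{o} theorem. Its
probabilistic part constructs and controls an $N$-dependent tilt, and
concludes by a small-ball estimate from \cite{BD}.

We replace these steps with two observations. First, the tilted
precision matrix of the chain, seen from either end of the time
interval, is an operator on the half-line. The bottom of the spectra
of these two operators is a concave function of the tilt, and the
conditions found in \cite{ZS} say exactly that this function is
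positive. Second, a tilt just outside the admissible interval supplies
a direction of negative energy. Translating along that direction the
Gaussian measure given by a fixed tilt just inside the interval is
almost free on the exponential scale, and it reaches the whole affine
piece of the rate function. The proof needs only Parseval's identity,
basic facts on bounded operators and convex functions, and the
inequalities of Chernoff and Chebyshev.

The individual devices are classical. Describing large Toeplitz
matrices by two half-line operators is standard \cite{BS}, and results
of this kind were applied to large deviations of scalar stationary
processes by Bercu, Bony, and Bruneau \cite{BBB}. We separate the two
ends by a discrete form of the IMS localization formula \cite{CFKS},
and we compute determinants by comparison with circulant matrices
\cite{Gray}. The bound for translates of symmetric sets, usually
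attributed to Borell, is the familiar route to Gaussian large
deviation lower bounds \cite{Ledoux}. From \cite{ZS} we take the
matrix formulation, the use of a Schur complement, and the test
sequence in the proof of Lemma \ref{lem:schur}, a truncation of which
appears in their Appendix E. None of their results is assumed.

Section \ref{sec:main} states the results of \cite{ZS} that we
reprove, and Section \ref{sec:stat} presents a by-product on
stationary chains. The large deviation principle is proved in Section
\ref{sec:proof} and the Gallavotti-Cohen symmetry in Section
\ref{sec:GC}.

\subsection{Main results}
\label{sec:main}

The symbol $\Id$ stands for the identity, $\dagger$ for the adjoint,
and $A\succ0$ for positive definiteness of a Hermitian matrix. For a
Hermitian matrix or a bounded self-adjoint operator $A$ we put
$r(A):=\inf_{\|x\|=1}\langle x,Ax\rangle$. For real $\lambda$ and
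$\theta$ define
\begin{equation*}
F_\lambda(\theta):=\big(\Id-S^\top e^{\ii\theta}\big)\big(\Id-Se^{-\ii\theta}\big)
-\lambda\big(U+Ve^{-\ii\theta}+V^\top e^{\ii\theta}\big),
\qquad f_\lambda:=\min_{\theta}\,r\big(F_\lambda(\theta)\big).
\end{equation*}
When $f_\lambda>0$, define also, for $n\in\mathbb Z$,
\begin{equation*}
\varphi(\lambda):=-\frac1{4\pi}\int_0^{2\pi}\ln\det F_\lambda(\theta)\,d\theta,
\qquad
\Phi_\lambda(n):=\frac1{2\pi}\int_0^{2\pi}F_\lambda^{-1}(\theta)e^{-\ii n\theta}\,d\theta .
\end{equation*}
The initial law and the boundary terms enter through two further
matrices.

\begin{lemma}[Zamparo and Semeraro]
\label{lem:tech}
If $f_\lambda>0$, then $H_\lambda:=\Id+(S+\lambda V)\Phi_\lambda(1)$
and $K_\lambda:=\Id+\Phi_\lambda(1)(S+\lambda V)$ are invertible, and
the following matrices are Hermitian:
\begin{align*}
\mathcal L_\lambda&:=\Sigma_o^{-1}+S^\top S-\lambda L-(S+\lambda V)^\top\Phi_\lambda(0)H_\lambda^{-1}(S+\lambda V),\\
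\mathcal R_\lambda&:=\Id-\lambda R-(S+\lambda V)K_\lambda^{-1}\Phi_\lambda(0)(S+\lambda V)^\top .
\end{align*}
\end{lemma}

Let $\lambda_-$ and $\lambda_+$ be the infimum and the supremum,
possibly infinite, of
\begin{equation*}
\Lambda:=\big\{\lambda\in\Rl:\ f_\lambda>0,\ \mathcal L_\lambda\succ0,\ \mathcal R_\lambda\succ0\big\}.
\end{equation*}
The main theorem reads as follows.

\begin{theorem}[Zamparo and Semeraro]
\label{thm:main}
For all $S$, $\Sigma_o$, $L$, $U$, $R$, and $V$ as above:
\begin{enumerate}
\item $\lambda_-<0<\lambda_+$, and
$I(w):=\sup_{\lambda\in(\lambda_-,\lambda_+)}\{w\lambda-\varphi(\lambda)\}$
defines a convex function on $\Rl$ with compact level sets;
\item $W_N/N$ obeys a large deviation principle with rate function $I$.
\end{enumerate}
\end{theorem}

Entropy production corresponds to the choice
\begin{equation}
\label{eq:ep}
L=-R=\Id-\Sigma_o^{-1}-S^\top S,\qquad U=0,\qquad V=S-S^\top .
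\end{equation}

\begin{theorem}[Zamparo and Semeraro]
\label{thm:GC}
With the choice \eqref{eq:ep}:
\begin{enumerate}
\item $e_N$ obeys a large deviation principle with rate function $I$;
\item $\lambda_-+\lambda_+=-1$ or both endpoints are infinite, and
$I(-w)=I(w)+w$ for every $w\in\Rl$.
\end{enumerate}
\end{theorem}

\subsection{Entropy production of a stationary chain}
\label{sec:stat}

The chain is stationary when $\Sigma_o$ equals
$\Sigma_s:=\sum_{k\ge0}S^k(S^\top)^k$. On numerical evidence, Zamparo
and Semeraro conjectured that the conditions on $\mathcal L_\lambda$
and $\mathcal R_\lambda$ are then redundant for the entropy
production. They checked this for normal $S$ and left the general case
open \cite[Section 1.2]{ZS}. Appendix \ref{app}, which is not needed
for the theorems, settles it.

\begin{proposition}
\label{prop:stat}
With the choice \eqref{eq:ep} and $\Sigma_o=\Sigma_s$, we have
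$\Lambda=\{\lambda\in\Rl:f_\lambda>0\}$ for every $S$ with
$\rho(S)<1$.
\end{proposition}

\section{Proof of Lemma \ref{lem:tech} and Theorem \ref{thm:main}}
\label{sec:proof}

Throughout, $N\ge3$. We view $W_N$ as the function
$W_N(x)=\frac12\langle x,\M_Nx\rangle$ of the path $x\in(\Rl^d)^N$,
where $\M_N$ is the symmetric block tridiagonal matrix with diagonal
blocks $L,U,\ldots,U,R$ and subdiagonal blocks $V$. Its norm is at
most $\max\{\|L\|,\|U\|,\|R\|\}+2\|V\|$. For $\lambda\in\Rl$ set
\begin{equation*}
A:=\Sigma_o^{-1}+S^\top S-\lambda L,\quad D:=\Id+S^\top S-\lambda U,\quad
B:=\Id-\lambda R,\quad E:=-S-\lambda V,
\end{equation*}
so that $F_\lambda(\theta)=Ee^{-\ii\theta}+D+E^\top e^{\ii\theta}$, and
form the matrix with $N\times N$ blocks
\begin{equation*}
\Q_N(\lambda):=\begin{pmatrix}
A&E^\top&&&\\
E&D&\ddots&&\\
&\ddots&\ddots&\ddots&\\
&&\ddots&D&E^\top\\
&&&E&B
\end{pmatrix}=\Q_N(0)-\lambda\M_N .
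\end{equation*}
Since $\langle x,\Q_N(0)x\rangle=\langle x_1,\Sigma_o^{-1}x_1\rangle+\sum_{n=2}^N\|x_n-Sx_{n-1}\|^2$,
we have
\begin{equation}
\label{eq:tilt}
e^{\lambda W_N(x)}p_N(x)=\frac{e^{-\frac12\langle x,\Q_N(\lambda)x\rangle}}{\sqrt{(2\pi)^{Nd}\det\Sigma_o}} .
\end{equation}
Section \ref{sec:half} determines when $\Q_N(\lambda)$ is
positive-definite for large $N$, and Section \ref{sec:cgf} estimates
its determinant. The two large deviation bounds follow in Sections
\ref{sec:upper} and \ref{sec:lower}.

\subsection{On two block tridiagonal operators on the half-line}
\label{sec:half}

Let $\ell^2$ be the space of square-summable sequences
$(x_1,x_2,\ldots)$ in $\Cm^d$. Reading $\Q_N(\lambda)$ forwards from
its first block, or backwards from its last block, we obtain the
bounded self-adjoint operators on $\ell^2$
\begin{equation*}
\Qin(\lambda):=\begin{pmatrix}
A&E^\top&&\\ E&D&E^\top&\\ &E&D&\ddots\\ &&\ddots&\ddots
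\end{pmatrix},
\qquad
\Qout(\lambda):=\begin{pmatrix}
B&E&&\\ E^\top&D&E&\\ &E^\top&D&\ddots\\ &&\ddots&\ddots
\end{pmatrix}.
\end{equation*}
The three lemmas of this section concern the function
\begin{equation*}
q(\lambda):=\min\big\{r(\Qin(\lambda)),\,r(\Qout(\lambda))\big\}.
\end{equation*}
We drop $\lambda$ from the notation while it is fixed.

\begin{lemma}
\label{lem:limit}
For every $\lambda\in\Rl$, $\lim_{N\uparrow\infty}r(\Q_N(\lambda))=q(\lambda)$.
\end{lemma}

\begin{proof}
Let $x\in(\Cm^d)^N$. If $x_N=0$, then $\langle x,\Q_Nx\rangle$ is the
quadratic form of $\Qin$ at $(x_1,\ldots,x_N,0,\ldots)$. If $x_1=0$,
it is the quadratic form of $\Qout$ at $(x_N,\ldots,x_1,0,\ldots)$.
Finitely supported sequences are dense in $\ell^2$, so
$\limsup_Nr(\Q_N)\le q$.

For arbitrary $x$, put $\alpha:=\pi/(2N-2)$ and
\begin{equation*}
y_n:=x_n\cos\big((n-1)\alpha\big),\qquad z_n:=x_n\sin\big((n-1)\alpha\big).
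\end{equation*}
Then $\|y\|^2+\|z\|^2=\|x\|^2$, and the subtraction formula for the
cosine gives
\begin{equation*}
\langle x,\Q_Nx\rangle=\langle y,\Q_Ny\rangle+\langle z,\Q_Nz\rangle
+2(1-\cos\alpha)\,\mathrm{Re}\sum_{n=2}^N\langle x_n,Ex_{n-1}\rangle .
\end{equation*}
As $y_N=0$ and $z_1=0$, the first two terms on the right add up to at
least $q\|x\|^2$. Hence $r(\Q_N)\ge q-\alpha^2\|E\|$, and
$\alpha\to0$.
\end{proof}

\begin{lemma}
\label{lem:schur}
Lemma \ref{lem:tech} holds, and $\Lambda=\{\lambda\in\Rl:q(\lambda)>0\}$.
\end{lemma}

\begin{proof}
Let $\T$ be the operator $\Qin$ with $A$ replaced by $D$, and let
$\J u:=(u,0,0,\ldots)$ for $u\in\Cm^d$. Splitting off the first
component, we have on $\Cm^d\oplus\ell^2$
\begin{equation*}
\Qin=\begin{pmatrix}A&E^\top\J^\dagger\\ \J E&\T\end{pmatrix}.
\end{equation*}
For finitely supported $x$ and
$\hat x(\theta):=\sum_nx_ne^{-\ii n\theta}$, Parseval's identity gives
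$\langle x,\T x\rangle=\frac1{2\pi}\int_0^{2\pi}\langle\hat x,F\hat x\rangle\,d\theta$.
Every $\Cm^d$-valued trigonometric polynomial is such an $\hat x$ up
to a factor $e^{\ii k\theta}$, which affects neither this integral nor
the norm. These polynomials are dense in $L^2$ and $F$ is continuous,
so $r(\T)=f$. In particular $q\le r(\Qin)\le f$, and it remains to
treat the case $f>0$.

In this case $\T$ has a bounded inverse. Taking Fourier coefficients
in $FF^{-1}=\Id$ yields
\begin{equation*}
E\Phi(n+1)+D\Phi(n)+E^\top\Phi(n-1)=\delta_{n,0}\,\Id .
\end{equation*}
For $u\in\Cm^d$, the sequence
$z:=(\Phi(0)u,\Phi(-1)u,\Phi(-2)u,\ldots)$ lies in $\ell^2$ by
Parseval's identity, and the last display says that
$\T z=\J(\Id-E\Phi(1))u=\J Hu$. Applying $\J^\dagger\T^{-1}$ we get
\begin{equation*}
\Phi(0)=\big(\J^\dagger\T^{-1}\J\big)H .
\end{equation*}
Now $\Phi(0)\succ0$, being an average of positive-definite matrices.
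Thus $H$ is invertible, and both
$\Phi(0)H^{-1}=\J^\dagger\T^{-1}\J$ and
$\mathcal L=A-E^\top\J^\dagger\T^{-1}\J E$ are Hermitian. Completing
the square,
\begin{equation*}
\big\langle(a,x),\Qin(a,x)\big\rangle=\langle a,\mathcal La\rangle+\langle y,\T y\rangle,
\qquad y:=x+\T^{-1}\J Ea .
\end{equation*}
The map $(a,x)\mapsto(a,y)$ is bounded with bounded inverse, so
$r(\Qin)>0$ if and only if $\mathcal L\succ0$.

To pass from $\Qin$ to $\Qout$, replace $(A,E)$ by $(B,E^\top)$. This
turns $F(\theta)$ into $F(-\theta)$, $\Phi(n)$ into
$\Phi(-n)=\Phi(n)^\dagger$, and $H$ into
$\Id-E^\top\Phi(1)^\dagger=K^\dagger$. Hence $K$ is invertible and
$\Phi(0)(K^\dagger)^{-1}$ is Hermitian, so that it equals its adjoint
$K^{-1}\Phi(0)$. The matrix $\mathcal L$ therefore turns into
$B-EK^{-1}\Phi(0)E^\top=\mathcal R$. We conclude that $\mathcal R$ is
Hermitian and that $r(\Qout)>0$ if and only if $\mathcal R\succ0$.
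\end{proof}

\begin{lemma}
\label{lem:interval}
We have $0\in\Lambda=(\lambda_-,\lambda_+)$, and $q<0$ outside the
closure of $\Lambda$.
\end{lemma}

\begin{proof}
The function $q$ is finite and is an infimum of affine functions of
$\lambda$, so it is concave and continuous. By Lemma \ref{lem:schur}
it is then enough to show that $q(0)>0$. The quadratic forms of
$\Qin(0)$ and $\Qout(0)$ are
\begin{equation*}
\langle x_1,\Sigma_o^{-1}x_1\rangle+\sum_{n\ge2}\|x_n-Sx_{n-1}\|^2
\qquad\text{and}\qquad
\sum_{n\ge1}\|x_n-Sx_{n+1}\|^2 .
\end{equation*}
Each is at least $\min\{1,r(\Sigma_o^{-1})\}\|(\Id-\mathsf S)x\|^2$,
where $\mathsf S$ applies $S$ to every component and shifts the
sequence by one step, to the right or to the left respectively. Since
$\rho(S)<1$, we have $\sum_k\|\mathsf S^k\|\le\sum_k\|S^k\|<\infty$.
Thus $\Id-\mathsf S$ has a bounded inverse, and $q(0)>0$.
\end{proof}

\subsection{The cumulant generating function}
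\label{sec:cgf}

Set $\varphi_N(\lambda):=\frac1N\ln\Ex[e^{\lambda W_N}]$. Integrating
\eqref{eq:tilt} gives
\begin{equation}
\label{eq:phiN}
\varphi_N(\lambda)=-\frac{\ln\det\Sigma_o+\ln\det\Q_N(\lambda)}{2N}
\quad\text{if }\Q_N(\lambda)\succ0,
\end{equation}
and $\varphi_N(\lambda)=+\infty$ otherwise. By Lemmas \ref{lem:limit}
and \ref{lem:interval}, the second alternative holds for all large $N$
when $\lambda$ is outside the closure of $\Lambda$.

\begin{proposition}
\label{prop:cgf}
For every $\lambda\in\Lambda$, $\lim_{N\uparrow\infty}\varphi_N(\lambda)=\varphi(\lambda)$.
\end{proposition}

\begin{proof}
Define $(\mathsf C_Nx)_n:=Ex_{n-1}+Dx_n+E^\top x_{n+1}$ with indices
modulo $N$. The discrete Fourier transform makes $\mathsf C_N$ block
diagonal with blocks $F(2\pi k/N)$, $k=1,\ldots,N$. Therefore
$r(\mathsf C_N)\ge f$, and $-\frac1{2N}\ln\det\mathsf C_N$ is a
Riemann sum converging to $\varphi(\lambda)$.

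The difference $\Delta:=\Q_N-\mathsf C_N$ vanishes outside its four
corner blocks, which do not depend on $N$. So $\Delta$ has rank at
most $2d$ and norm independent of $N$. By Lemma \ref{lem:limit}, for
large $N$ we have $r(\mathsf C_N+t\Delta)\ge c:=\min\{f,q/2\}>0$ at
$t=0$ and $t=1$, hence for all $t\in[0,1]$. It follows that
\begin{equation*}
\big|\ln\det\Q_N-\ln\det\mathsf C_N\big|
=\bigg|\int_0^1\mathrm{tr}\big[(\mathsf C_N+t\Delta)^{-1}\Delta\big]\,dt\bigg|
\le\frac{2d\|\Delta\|}{c},
\end{equation*}
and \eqref{eq:phiN} completes the proof.
\end{proof}

As a limit of the convex functions $\varphi_N$, the function $\varphi$
is convex on $\Lambda$, and $\varphi(0)=0$. Differentiation under the
integral sign shows that it is continuously differentiable there.

\subsection{The upper large deviation bound}
\label{sec:upper}

The function $I$ is a supremum of affine functions, so it is convex
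and lower semicontinuous. Its level sets are bounded because
$I(w)\ge s|w|-\max\{\varphi(s),\varphi(-s)\}$ for any $s>0$ with
$\pm s\in\Lambda$. Together with Lemma \ref{lem:interval}, this proves
part 1 of Theorem \ref{thm:main}.

Let $w\ge\varphi'(0)$. For negative $\lambda\in\Lambda$, convexity
gives $w\lambda-\varphi(\lambda)\le\lambda(w-\varphi'(0))\le0$, so the
supremum defining $I(w)$ may be restricted to $[0,\lambda_+)$. The
Chernoff bound
$\prob[W_N\ge Nw]\le e^{-N(w\lambda-\varphi_N(\lambda))}$ for such
$\lambda$ then yields
\begin{equation*}
\limsup_{N\uparrow\infty}\frac1N\ln\prob[W_N\ge Nw]\le-I(w).
\end{equation*}
The same bound holds for $\prob[W_N\le Nw]$ when $w\le\varphi'(0)$. A
closed set $\mathcal F$ is covered by at most two half-lines of these
types with endpoints in $\mathcal F$, and the upper bound follows.

\subsection{The lower large deviation bound}
\label{sec:lower}

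The next lemma gives the cost of tilting by a fixed $\eta$ and then
translating by a deterministic path.

\begin{lemma}
\label{lem:shift}
Let $\eta\in\Lambda$ and $t,\kappa\ge0$. Suppose that for all large
$N$ there is $h_N\in(\Rl^d)^N$ with
\begin{equation*}
W_N(h_N)=Nt\qquad\text{and}\qquad\tfrac12\langle h_N,\Q_N(\eta)h_N\rangle\le N\kappa .
\end{equation*}
Then every open set $\mathcal G$ containing $v:=\varphi'(\eta)+t$
satisfies
\begin{equation*}
\liminf_{N\uparrow\infty}\frac1N\ln\prob\bigg[\frac{W_N}{N}\in\mathcal G\bigg]\ge\varphi(\eta)-\eta v-\kappa .
\end{equation*}
\end{lemma}

\begin{proof}
Take $N$ so large that $r(\Q_N(\eta))\ge c:=q(\eta)/2>0$. By
\eqref{eq:tilt}, the probability measure $\nu_N$ with density
$e^{\eta W_N-N\varphi_N(\eta)}p_N$ is centered Gaussian with
covariance $\Q_N(\eta)^{-1}$. Choose $\epsilon>0$ with
$(v-2\epsilon,v+2\epsilon)\subseteq\mathcal G$ and let
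\begin{equation*}
\mathcal A_N:=\big\{x\in(\Rl^d)^N:\ |W_N(x)-N\varphi'(\eta)|<N\epsilon,\ \ |\langle\M_Nh_N,x\rangle|<N\epsilon\big\}.
\end{equation*}
We claim that $\nu_N[\mathcal A_N]\to1$. For the first condition, the
Chernoff bound and Proposition \ref{prop:cgf} give, for small $s>0$,
\begin{equation*}
\limsup_{N\uparrow\infty}\frac1N\ln\nu_N\big[\pm(W_N-N\varphi'(\eta))\ge N\epsilon\big]
\le\varphi(\eta\pm s)-\varphi(\eta)\mp s\varphi'(\eta)-s\epsilon<0 .
\end{equation*}
For the second, note that $\|h_N\|^2\le2N\kappa/c$. Under $\nu_N$ the
variable $\langle\M_Nh_N,x\rangle$ thus has mean zero and variance at
most $\|\M_N\|^2\|h_N\|^2/c=O(N)$, and Chebyshev's inequality proves
the claim.

Since $\mathcal A_N=-\mathcal A_N$, translating the Gaussian density
and averaging over $\pm x$ gives
\begin{equation*}
\nu_N[\mathcal A_N+h_N]
=e^{-\frac12\langle h_N,\Q_N(\eta)h_N\rangle}\int_{\mathcal A_N}\cosh\langle h_N,\Q_N(\eta)x\rangle\,\nu_N(dx)
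\ge e^{-N\kappa}\,\nu_N[\mathcal A_N].
\end{equation*}
Moreover $W_N(x+h_N)=W_N(x)+\langle\M_Nh_N,x\rangle+Nt$, so
$|W_N-Nv|<2N\epsilon$ on $\mathcal A_N+h_N$. Hence
\begin{equation*}
\prob\bigg[\frac{W_N}{N}\in\mathcal G\bigg]
\ge\int_{\mathcal A_N+h_N}e^{N\varphi_N(\eta)-\eta W_N}\,d\nu_N
\ge e^{N(\varphi_N(\eta)-\eta v-2|\eta|\epsilon-\kappa)}\,\nu_N[\mathcal A_N].
\end{equation*}
Let $N\uparrow\infty$ and then $\epsilon\downarrow0$.
\end{proof}

Now let $\mathcal G$ be open, let $w\in\mathcal G$ satisfy
$I(w)<\infty$, and choose $\delta>0$ with
$(w-\delta,w+\delta)\subseteq\mathcal G$. We must show that
\begin{equation*}
\gamma:=\liminf_{N\uparrow\infty}\frac1N\ln\prob\bigg[\frac{W_N}{N}\in\mathcal G\bigg]\ge-I(w).
\end{equation*}
Changing the signs of $L,U,R,V$ changes the sign of $W_N$ and reflects
$\Lambda$, $\varphi$, and $I$ about the origin, so we may assume that
$w\ge\varphi'(0)$.

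\smallskip
\textit{Case 1: $\varphi'(\eta)>w-\delta$ for some $\eta\in[0,\lambda_+)$.}
Since $\varphi'$ is continuous and $\varphi'(0)\le w$, we can choose
such an $\eta$ with $\varphi'(\eta)\le w$. Lemma \ref{lem:shift} with
$h_N=0$ and $t=\kappa=0$ gives
\begin{equation*}
\gamma\ge\varphi(\eta)-\eta\varphi'(\eta)\ge\varphi(\eta)-\eta w\ge-I(w).
\end{equation*}

\textit{Case 2: $\varphi'\le w-\delta$ on $[0,\lambda_+)$.}
Then $I(w)\ge\eta w-\varphi(\eta)\ge\delta\eta$ for all
$\eta\in[0,\lambda_+)$, so $\lambda_+$ is finite. Fix
$0\le\eta<\lambda_+<\lambda$ and put $t:=w-\varphi'(\eta)>0$. We have
$q(\lambda)<0<q(\eta)$. By Lemma \ref{lem:limit}, for all large $N$
the matrix $\Q_N(\eta)$ is positive-definite, while the real symmetric
matrix $\Q_N(\lambda)=\Q_N(\eta)-(\lambda-\eta)\M_N$ has a real
eigenvector $h_N$ with negative eigenvalue. Thus
\begin{equation*}
0<\tfrac12\langle h_N,\Q_N(\eta)h_N\rangle<(\lambda-\eta)\,W_N(h_N).
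\end{equation*}
In particular $W_N(h_N)>0$, and we can rescale $h_N$ so that
$W_N(h_N)=Nt$. Lemma \ref{lem:shift} applies with $v=w$ and
$\kappa=(\lambda-\eta)t$. Since $\varphi'(\eta)\ge\varphi'(0)$, it gives
\begin{equation*}
\gamma\ge\varphi(\eta)-\eta w-(\lambda-\eta)t\ge-I(w)-(\lambda-\eta)\big(w-\varphi'(0)\big).
\end{equation*}
Letting $\eta\uparrow\lambda_+$ and $\lambda\downarrow\lambda_+$
completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:GC}}
\label{sec:GC}

Let $\mathsf P(x_1,\ldots,x_N):=(x_N,\ldots,x_1)$. By \eqref{eq:tilt}
with $\lambda=0$,
\begin{equation*}
\ln\frac{p_N(x)}{p_N(\mathsf Px)}=\frac12\big\langle x,\big(\mathsf P\Q_N(0)\mathsf P-\Q_N(0)\big)x\big\rangle .
\end{equation*}
Comparing blocks shows that $\mathsf P\Q_N(0)\mathsf P-\Q_N(0)$ is the
matrix $\M_N$ for the choice \eqref{eq:ep}. So $Ne_N=W_N$, and part 1
follows from Theorem \ref{thm:main}. Furthermore,
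\begin{equation}
\label{eq:rev}
\Q_N(\lambda)=(1+\lambda)\Q_N(0)-\lambda\,\mathsf P\Q_N(0)\mathsf P=\mathsf P\Q_N(-1-\lambda)\mathsf P .
\end{equation}
The matrices $\Q_N(\lambda)$ and $\Q_N(-1-\lambda)$ therefore have the
same eigenvalues. By Lemmas \ref{lem:limit} and \ref{lem:schur} the
set $\Lambda$ is invariant under $\lambda\mapsto-1-\lambda$, that is,
$\lambda_-=-1-\lambda_+$. By \eqref{eq:phiN} and Proposition
\ref{prop:cgf} the function $\varphi$ is invariant too, whence
\begin{equation*}
I(-w)=\sup_{\lambda\in\Lambda}\big\{-w(-1-\lambda)-\varphi(\lambda)\big\}=I(w)+w .
\end{equation*}
This proves part 2. \qed

\appendix

\section{Proof of Proposition \ref{prop:stat}}
\label{app}

The stationary chain can be realized as
$X_n=\sum_{k\ge0}S^kG_{n-1-k}$ with independent standard Gaussian
vectors $G_m$, $m\in\mathbb Z$. Its covariance matrix is
$\Q_N(0)^{-1}$. For $x\in(\Rl^d)^N$, extended by zero to $\mathbb Z$,
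computing the variance of $\sum_n\langle x_n,X_n\rangle$ gives
\begin{equation*}
\langle x,\Q_N(0)^{-1}x\rangle
=\sum_{m\in\mathbb Z}\Big\|\sum_{k\ge0}(S^\top)^kx_{m+k}\Big\|^2
=\frac1{2\pi}\int_0^{2\pi}\big\|(\Id-S^\top e^{\ii\theta})^{-1}\hat x(\theta)\big\|^2d\theta .
\end{equation*}
This is the case $j=0$ of
\begin{equation}
\label{eq:cov}
\langle x,\Q_N(j)^{-1}x\rangle=\frac1{2\pi}\int_0^{2\pi}\big\langle\hat x(\theta),F_j^{-1}(\theta)\hat x(\theta)\big\rangle\,d\theta,
\qquad j\in\{0,-1\}.
\end{equation}
The case $j=-1$ follows on replacing $x$ by $\mathsf Px$, by
\eqref{eq:rev} and the identity
$F_{-1-\lambda}(\theta)=F_\lambda(-\theta)$, which holds for the
choice \eqref{eq:ep}.

Suppose that $\lambda>0$ and $f_\lambda>0$. Since
$F_\lambda=(1+\lambda)F_0-\lambda F_{-1}$, we have
$(1+\lambda)F_0\succ\lambda F_{-1}\succ0$ at every $\theta$. Inversion
reverses the order of positive-definite matrices. Inverting, applying
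\eqref{eq:cov}, and inverting again, we obtain
$(1+\lambda)\Q_N(0)\succ\lambda\Q_N(-1)$, that is,
$\Q_N(\lambda)\succ0$ for all $N$. Lemmas \ref{lem:limit} and
\ref{lem:interval} give $\lambda\le\lambda_+$. The inequality is
strict because $\{\lambda>0:f_\lambda>0\}$ is open, so
$\lambda\in\Lambda$. The case $\lambda<-1$ follows from the invariance
of $f_\lambda$ and $\Lambda$ under $\lambda\mapsto-1-\lambda$.
Finally, $[-1,0]\subseteq\Lambda$ because $\Lambda$ is an interval
that contains $0$ and hence $-1$. \qed

\end{document}
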